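# THE COTANGENT BUNDLE OF KÄHLER MANIFOLDS WITH INFINITE FUNDAMENTAL GROUP

Claude

*Autonomous unpublished manuscript*

## 0 - Introduction.

Throughout, $X$ is a connected compact Kähler manifold of dimension $n$, with universal cover $\widetilde X$. Its $\Gamma$-dimension $\gamma d(X)$ is $n$ minus the largest dimension of an irreducible compact analytic subset through a very general point of $\widetilde X$ ([C94], [K]). It is $0$ when $\pi_1(X)$ is finite, and $n$ when $X$ is of $\pi_1$-general type in the sense of Campana and Zhang [CZ].

A vector bundle $E$ on $X$ is **pseudo-effective** if the class of $\mathcal O(1)$, on the bundle $\mathbb P(E)$ of hyperplanes of $E$, contains a closed positive current.

The principle behind [CZ] is that a large fundamental group forces positivity of differential forms. Its precise form there is Campana's comparison theorem [C95]: if $\chi(\mathcal O_X)\neq 0$ and $\pi_1(X)$ is infinite, the determinant of some subsheaf of some $\Omega^p_X$ has Kodaira dimension at least $\gamma d(X)$. The hypothesis on $\chi$ is needed, as tori show, and $p$ is not controlled.

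For $p=1$ the expected statement is:

**Question 0** (Esnault, see [BKT]): *If $\pi_1(X)$ is infinite, is $H^0(X,S^j\Omega^1_X)\neq 0$ for some $j>0$?*

Brunebarbe, Klingler and Totaro [BKT] answered it when $\pi_1(X)$ has a finite-dimensional linear representation with infinite image. This does not cover all cases, since the surfaces of [HW] have an infinite fundamental group with no nontrivial finite quotient. Positivity of $K_X$ does not help either: a smooth hypersurface of general type and dimension at least $2$ has no symmetric differentials.

We prove the numerical form of Question 0, with no hypothesis on the group.

**Theorem 0:**

*1. If $X$ is compact Kähler and $\pi_1(X)$ is infinite, then $\Omega^1_X$ is pseudo-effective.*

*2. Let $X$ be projective, and $D$ a simple normal crossing divisor such that $\pi_1(X\setminus D)$ is infinite. Then, for some line bundle $B$, we have $H^0(X,S^j\Omega^1_X(\log D)\otimes B)\neq 0$ for infinitely many $j$. In particular, $\Omega^1_X(\log D)$ is pseudo-effective.*

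In the projective case we obtain a comparison theorem with $p=1$ and no condition on $\chi(\mathcal O_X)$. For a line bundle $B$, put
$$s_B(t):=\sum_{j=0}^{t}h^0(X,S^j\Omega^1_X\otimes B).$$

**Theorem 1:** *Let $X$ be projective, with $\gamma:=\gamma d(X)\geq 1$. Let $A$ be very ample, and $B:=K_X^{2}\otimes A^{(n+1)^2+1}$. Then:*

*1. $s_B(t)\geq\binom{t+\gamma}{\gamma}$ for every $t\geq 0$.*

*2. If $\pi_1(X)$ is not amenable, there are $c,\delta>0$ such that $s_B(t)\geq c\,t^{\gamma+\delta}$ for every $t\geq 0$.*

The exponent in 1 is optimal for all $n$ and $\gamma$: take the product of an Abelian variety with a projective space. In 2, one cannot expect $\delta>1$: take the product of an Abelian variety with a curve of genus $2$.

**Corollary 2:**

*1. Question 0 has a positive answer for every $X$ that satisfies the nonvanishing conjecture of Höring and Peternell [HP], which says that a pseudo-effective $\Omega^1_X$ has a positive symmetric power with a nonzero section.*

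*2. Let $Z$ be a normal projective variety, with arbitrary singularities. If $\pi_1(Z_{reg})$ is infinite, there is a line bundle $B$ on $Z$ such that $H^0(Z_{reg},S^j\Omega^1\otimes B)\neq0$ for infinitely many $j$.*

*3. Let $X$ be projective, with $n\geq 2$. Let $C\subset X$ be a smooth connected curve with ample normal bundle, such that $T_X|_C$ is nef. Let $f$ be the rank of the largest quotient bundle of degree zero of $T_X|_C$. Then $\gamma d(X)\leq f$, and the inequality is strict if $\pi_1(X)$ is not amenable.*

Question 0 itself is not settled here, because we cannot remove the fixed twist $B$. Nor do we have a version of Theorem 1 for non-projective $X$.

The proofs use one observation. The diagonal of $X\times X$ has conormal bundle $\Omega^1_X$, and its fundamental group has infinite index in that of $X\times X$. This is the setting of Nori's weak Lefschetz theorem [N], and of its $L^2$ proof by Napier and Ramachandran [NR]. For $X$ projective, Theorem 0.1 already follows by applying their result to the diagonal, although we have not seen this noted; for elliptic surfaces, see [HP] and [S]. The Kähler case and the growth estimates need further arguments.

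In §2, line bundles are replaced by envelopes with prescribed poles, of the kind studied in [RW], and the count of sections is replaced by a count of Monge–Ampère mass. In §3 we count jets, using a variant of Takayama's separation of jets on large coverings [T]. In §5, Plücker-type inequalities for a flag of subbundles are played against the spectral gap of a non-amenable covering. The use of projections onto holomorphic subbundles as test functions comes from [BLY], [R] and [KV].

## §1 - THE DIAGONAL.

**1.1 The covering $Y$.** Let $U$ be a connected complex manifold, with universal cover $\widetilde U$, and $G:=\pi_1(U)$. Let $G$ act diagonally on $\widetilde U\times\widetilde U$, and put
$$Y:=(\widetilde U\times\widetilde U)/G,\qquad (p_1,p_2):Y\to U\times U.$$
This is a connected covering with $|G|$ sheets.

The diagonal of $\widetilde U\times \widetilde U$ descends to a closed submanifold $\Delta\subset Y$, mapped isomorphically onto the diagonal of $U\times U$. Thus $\Delta\cong U$, with conormal bundle $\Omega^1_U$.

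Over a ball $U_0\subset U$, we have $p_2^{-1}(U_0)\cong\widetilde U\times U_0$.

**1.2 Leading terms.** Let $V$ be a space of holomorphic sections of a line bundle $L$ on $Y$. Let $V_t\subset V$ consist of the sections that vanish to order greater than $t$ along $\Delta$, and put $V_{-1}:=V$. Taking leading terms gives injections
$$V_{j-1}/V_j\hookrightarrow H^0(U,S^j\Omega^1_U\otimes L|_\Delta).\tag{1.2.1}$$
Since $Y$ is connected, $\bigcap_tV_t=0$.

## §2. KÄHLER MANIFOLDS.

We prove Theorem 0.1. Take $U=X$, with $G$ infinite. Let $\omega$ be a Kähler form on $X$, and put $\theta:=p_1^*\omega+p_2^*\omega$ and $N:=2n$. Volumes are computed with $\theta^N$. The manifold $(Y,\theta)$ is complete and has infinite volume.

A quasi-plurisubharmonic function $v$ is $\theta$-psh if $\theta_v:=\theta+i\partial\bar\partial v\geq0$. We use two facts from Bedford–Taylor theory ([BT], [GZ]).

(a) If the largest $\theta$-psh function $u$ below a continuous function $h$ is bounded, then $\theta_u^N=0$ on $\{u<h\}$.

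(b) If $u\leq h$ are locally bounded and $\theta'$-psh on an open set, for a Kähler form $\theta'$, then $\mathbf 1_{\{u=h\}}(\theta'_u)^N\leq\mathbf 1_{\{u=h\}}(\theta'_h)^N$ there.

**2.1 Proposition:** *For every $\tau>0$, there is a $\theta$-psh function $u\not\equiv-\infty$ on $Y$ such that $u\leq\tau\log \operatorname{dist}(\cdot,\Delta)^2+O(1)$ near $\Delta$.*

**Proof:** By [DP, Lemma 2.1], $X\times X$ carries a negative quasi-psh function that is smooth off the diagonal and equals $\log\operatorname{dist}^2+O(1)$ near it. Lift it to a neighbourhood of $\Delta$ and cut it off. We get a function $\ell\leq0$ on $Y$ with the same singularity along $\Delta$. It vanishes outside a compact set $K$, and $i\partial\bar\partial\ell\geq-c_0\theta$ for some $c_0$.

Put $c:=\max(1,c_0\tau)$, and for $k\geq1$:
$$h_k:=\tau\max(\ell,-k),\qquad u_k:=\sup\{v\ :\ v\text{ is }\theta\text{-psh},\ v\leq h_k\}.$$
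The functions $h_k$ are continuous and $c\theta$-psh.

We first show that $u_k$ is bounded and has compact support. Take a finite partition of unity on $X\times X$, subordinate to small balls. Lift it to a partition of unity $(\chi_\alpha)$ on $Y$, and choose points $y_\alpha\in\operatorname{supp}\chi_\alpha$ and a base point $y_0$. The function
$$\rho:=\sum_\alpha\operatorname{dist}(y_0,y_\alpha)\chi_\alpha$$
is a smooth exhaustion, with $d\rho$ and $i\partial\bar\partial\rho$ bounded.

Choose a smooth function $g:\mathbb R\to[-\tau k,0]$ that equals $-\tau k$ on $\rho(K)$ and $0$ near $+\infty$, with $|g'|+|g''|$ very small. Then $g\circ\rho$ is $\theta$-psh and lies below $h_k$. Hence $g\circ\rho\leq u_k\leq 0$, as required.

Next we bound the volume of $\{u_k<0\}$. Let $\Omega$ be a relatively compact open set containing $K$ and the support of $u_k$. Stokes' formula gives
$$\int_\Omega\theta_{u_k}^N=\operatorname{vol}(\Omega),\qquad \int_K(c\theta+i\partial\bar\partial h_k)^N=c^N\operatorname{vol}(K).$$

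By (a), the measure $\theta_{u_k}^N$ is carried by $\{u_k=h_k\}$. On $K$, we have $\theta_{u_k}^N\leq(c\theta+i\partial\bar\partial u_k)^N$, and we apply (b) with $\theta'=c\theta$. Outside $K$, where $h_k=0$, we apply (b) with $\theta'=\theta$. This gives
$$\operatorname{vol}(\Omega)\leq c^N\operatorname{vol}(K)+\operatorname{vol}(\Omega\cap\{u_k=0\}).$$
Therefore
$$\operatorname{vol}\{u_k<0\}\leq c^N\operatorname{vol}(K),\tag{2.1.1}$$
and this bound does not depend on $k$.

The $u_k$ decrease with $k$, so the sets $\{u_k<0\}$ increase. Their union has finite volume by (2.1.1), and $Y$ does not. Hence $u:=\lim u_k$ vanishes somewhere. Since $Y$ is connected, $u$ is $\theta$-psh. Finally, $u\leq\tau\ell$. $\square$

**2.2 Proof of Theorem 0.1.** Let $b:\widehat Y\to Y$ be the blow-up of $\Delta$. Its exceptional divisor is $E=\mathbb P(\Omega^1_X)$, with projection $q:E\to X$, and $\mathcal O(-E)|_E=\mathcal O(1)$. Put $\xi:=c_1(\mathcal O(1))$. Choose a smooth metric on $\mathcal O(E)$, with curvature form $\Theta$, and let $s_E$ be the canonical section.

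Take $u$ as in 2.1. Let $2\pi\nu$ be the coefficient of $[E]$ in the Siu decomposition of $b^*\theta_u$. Then $\tau\leq\nu<\infty$. Put
$$v:=u\circ b-\nu\log|s_E|^2,\qquad\alpha:=b^*\theta-\nu\Theta.$$
We have $\alpha+i\partial\bar\partial v=b^*\theta_u-2\pi\nu[E]\geq0$, and $v$ has Lelong number zero at a general point of $E$.

Apply Demailly's regularisation [D92] on a relatively compact neighbourhood of $E$. (The construction glues finitely many local approximations, so the ambient manifold need not be compact.) Fix a Hermitian form $\widehat\theta$ there. For each $\varepsilon>0$, we obtain a function $v_\varepsilon$ with analytic singularities, whose Lelong numbers are at most those of $v$, and such that $\alpha+i\partial\bar\partial v_\varepsilon\geq-\varepsilon\widehat\theta$.

Such a $v_\varepsilon$ is not identically $-\infty$ on $E$, so it can be restricted to $E$. The pseudo-effective cone of the compact Kähler manifold $E$ is closed. It therefore contains
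$$\{\alpha|_E\}=2q^*\{\omega\}+2\pi\nu\,\xi.$$
Divide by $2\pi\nu$ and let $\tau\to\infty$. It follows that $\xi$ is pseudo-effective. $\square$

## §3. PROJECTIVE MANIFOLDS.

We prove Theorem 1 here, except for Proposition 3.6, whose proof is given in §5. Paragraphs 3.1 and 3.2 allow a boundary, because they are used again in §4.

**3.1 Situation.** Let $X$ be projective and $U=X\setminus D$, where $D$ may be empty. Let $A$ be very ample, with a Fubini–Study metric of curvature $\omega$. Put $a:=n(n+1)+1$. We consider two kinds of Hilbert spaces:

- $\mathcal H_m$, the $L^2$ holomorphic $n$-forms on $\widetilde U$ with values in $A^m$;
- $V$, the $L^2$ holomorphic $2n$-forms on $Y$ with values in $p_1^*A^a\otimes p_2^*A^{n+1}$.

The elements of $V$ are sections of a line bundle whose restriction to $\Delta$ is the bundle $B$ of Theorem 1.

We use the $L^2$ existence theorem in the following form ([D82, Théorème 5.1]). *Let $M$ be a $k$-dimensional manifold that carries a complete Kähler metric, for instance a covering of a smooth quasi-projective variety. Let $\theta$ be any Kähler form on $M$, $L$ a Hermitian line bundle, and $\varphi$ a quasi-psh function with $\Theta(L)+i\partial\bar\partial\varphi\geq\theta$. Then every $\bar\partial$-closed $L$-valued $(k,1)$-form that is $L^2$ for the weight $e^{-\varphi}$ equals $\bar\partial f$, for some $f$ that is $L^2$ for the same weight.*

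All our weights $\varphi$ are bounded above, so $f$ is also $L^2$ without weight.

**3.2 Lemma:** *Let $y\in U$.*

*1. If $m\geq n+1$, elements of $\mathcal H_m$ take arbitrary values at any finite set of points of $\widetilde U$ above $y$.*

*2. Restriction to $p_2^{-1}(y)\cong\widetilde U$ is a continuous surjection $e_y:V\to\mathcal H_a\otimes(K_X\otimes A^{n+1})_y$.*

**Proof:** Let $\varphi_y:=\log\sum|a_i|^2$, where the $a_i$ form a basis of the sections of $A$ that vanish at $y$. This function is $\omega$-psh and smooth off $y$. In coordinates $w$ centred at $y$, it equals $\log|w|^2+O(1)$.

For 1, choose local holomorphic forms with the required values, and cut them off to get a form $F$. Solve $\bar\partial f=\bar\partial F$ with weight $n\varphi_y$. Since $|w|^{-2n}$ is not integrable, $f$ vanishes above $y$. So $F-f$ has the required values.

For 2, continuity follows from the mean value inequality in $w$. Given $\sigma\in\mathcal H_a$, put $F:=\chi(w)\,\sigma\wedge dw_1\wedge\dots\wedge dw_n$ on $\widetilde U\times U_0$. Here $\chi$ is a cut-off function equal to $1$ near $y$, and $A$ is trivialised on $U_0$. The form $\bar\partial F$ is $L^2$ for the weight $n\varphi_y\circ p_2$. The corresponding solution $f$ vanishes on $p_2^{-1}(y)$, so $F-f\in V$ restricts to $\sigma$. $\square$

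For the rest of §3, $D=\emptyset$ and $\gamma=\gamma d(X)\geq 1$. Fix a point $\tilde x\in\widetilde X$ at which every compact analytic subset of $\widetilde X$ has dimension at most $n-\gamma$. Let $x$ be its image in $X$.

**3.3 Lemma:** *Let $\mathcal H'\subset\mathcal H_{n+1}$ be a closed subspace of finite codimension. Then its set $Z$ of common zeros is compact.*

**Proof:** For $z\in\widetilde X$, let $\lambda_z\in\mathcal H_{n+1}^*$ be evaluation at $z$, in a unit frame. Its norm is continuous in $z$, invariant under $G$, and positive by 3.2.1. It is therefore bounded below.

By the mean value inequality, every element of $\mathcal H_{n+1}$ tends to zero at infinity. So $\lambda_z\to0$ weakly as $z\to\infty$.

For $z\in Z$, the functional $\lambda_z$ lies in the annihilator of $\mathcal H'$. This space is finite-dimensional, so weak convergence in it implies convergence in norm. Hence no sequence in $Z$ tends to infinity. $\square$

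**3.4 Proposition:** *For every $t\geq0$, the $t$-jets at $\tilde x$ of the elements of $\mathcal H_a$ form a space of dimension at least $\binom{t+\gamma}{\gamma}$.*

**Proof:** Put $k:=t+\gamma$. Apply 3.3 to the elements of $\mathcal H_{n+1}$ that vanish to order at least $k$ at $\tilde x$. Since local analytic rings are Noetherian, finitely many of them, say $\sigma_1,\dots,\sigma_r$, have a common zero set of dimension at most $n-\gamma$ at $\tilde x$.

Choose general sections $a_1,\dots,a_{n-\gamma}$ of $A$ that vanish at $x$. Then $\tilde x$ is an isolated common zero of the $\sigma_i$ and the $a_j$. There are also coordinates $(z',z'')\in\mathbb C^\gamma\times\mathbb C^{n-\gamma}$ at $\tilde x$ with $z''=(a_j)$. Put
$$\psi:=\max\Big(\log\sum|\sigma_i|^2,\ \log\sum|a_j|^2\Big),\qquad\varphi:=(n-\gamma+1)\psi.$$
The function $\psi$ is $(n+1)\omega$-psh and bounded above, and $\tilde x$ is an isolated pole of it. Since $\gamma\geq1$, we have $a\omega+i\partial\bar\partial\varphi\geq\omega$.

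Near $\tilde x$, we have $\psi\leq\log(|z'|^{2k}+|z''|^2)+O(1)$. So if $f$ is holomorphic near $\tilde x$ and $|f|^2e^{-\varphi}$ is integrable, then
$$\int\frac{|f|^2}{(|z'|^{2k}+|z''|^2)^{n-\gamma+1}}<\infty.$$
Monomials are orthogonal for this weight, and its integral in $z''$ is comparable to $|z'|^{-2k}$. A monomial $z'^\alpha$ can thus occur in $f$ only if $|\alpha|+\gamma>k$. In other words, $f(z',0)=O(|z'|^{t+1})$.

Now let $P(z')$ be a polynomial of degree at most $t$, viewed as a local $A^a$-valued $n$-form. Let $\chi$ be a cut-off function equal to $1$ near $\tilde x$, whose support contains no other pole of $\psi$. Solve $\bar\partial f=\bar\partial(\chi P)$ with weight $\varphi$. Then $\sigma:=\chi P-f$ lies in $\mathcal H_a$, and $\sigma(z',0)=P(z')+O(|z'|^{t+1})$. $\square$

**3.5 Proof of Theorem 1.1.** Put $d(t):=\dim V/V_t$. By (1.2.1), $d(t)\leq s_B(t)$.

Identify $p_2^{-1}(x)$ with $\widetilde X$ so that it meets $\Delta$ at $\tilde x$. By 3.2.2, $e_x$ maps $V$ onto $\mathcal H_a$. It maps $V_t$ to forms whose $t$-jet at $\tilde x$ is zero. Hence $d(t)\geq\binom{t+\gamma}{\gamma}$, by 3.4. $\square$

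Since $s_B(t)\geq d(t)\geq1$, Theorem 1.2 follows from:

**3.6 Proposition:** *If $G$ is not amenable, there are $c,\delta>0$ such that $d(t)\geq c\,t^{\gamma+\delta}$ for all $t\geq4$.*

## §4 - OPEN VARIETIES.

We prove Theorem 0.2, in the situation of 3.1 with $G=\pi_1(U)$ infinite. By 3.2, both $\mathcal H_a$ and $V$ are infinite-dimensional. It remains to control the leading terms near $D$.

**4.1 Lemma:** *The image of (1.2.1) lies in $H^0(X,S^j\Omega^1_X(\log D)\otimes B(2D))$.*

**Proof:** Work in a coordinate polydisc of radius $2$, in which $D=\{z_1\cdots z_k=0\}$. Let $w\in U$ be a point with all $|w_i|<1$. Let $P_w$ be the polydisc centred at $w$, with radius $|w_i|/2$ for $i\leq k$ and radius $1/2$ for $i>k$.

The polydisc $P_w$ is simply connected and contained in $U$. So $P_w\times P_w$ lifts isomorphically to a neighbourhood of the point $w\in\Delta$.

Let $s\in V_{j-1}$, and let $f(z,z')$ be its coefficient on this neighbourhood. Cauchy's inequalities give
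$$|\partial_z^\alpha f(w,w)|\leq c_\alpha\|s\|\prod_{i\leq k}|w_i|^{-\alpha_i-2}.$$

The leading term of $s$ is $\sum_{|\alpha|=j}\partial^\alpha_zf(w,w)\,dw^\alpha/\alpha!$. Rewrite it in the frame formed by the $dw_i/w_i$ for $i\leq k$ and the $dw_i$ for $i>k$. Its coefficients are then $O(|w_1\cdots w_k|^{-2})$. The lemma follows from Riemann's extension theorem. $\square$

**4.2 Proof of Theorem 0.2.** By 4.1, each $V_{j-1}/V_j$ is finite-dimensional. Since $V$ is infinite-dimensional and $\bigcap V_j=0$, infinitely many of these quotients are nonzero. This is the first assertion, for the line bundle $B(2D)$.

For such $j$, the class $c_1(\mathcal O(1))+\frac1jc_1(B(2D))$ on $\mathbb P(\Omega^1_X(\log D))$ is effective. Letting $j\to\infty$ gives the second assertion. $\square$

## §5. PROOF OF 3.6.

**5.0 Situation.** We keep the notation of §3, with $D=\emptyset$ and $G$ not amenable. Let $C$ be a smooth complete intersection of members of $|A|$ through $x$, of dimension one. (Take $C=X$ if $n=1$.) By the Lefschetz theorem, its inverse image $\widetilde C\subset\widetilde X$ is connected.

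The unitary representation $\mathcal H:=\mathcal H_a$ of $G$ defines a flat Hilbert bundle $\mathbf H$ on $C$. Put $M:=(K_X\otimes A^{n+1})|_C$. The maps $e_y$ of 3.2.2 depend holomorphically on $y$, and define a surjection
$$e:V\otimes\mathcal O_C\to\mathbf H\otimes M.$$
Its kernel is a holomorphic Hilbert bundle, whose orthogonal projection is smooth in operator norm. Let $\mathbf Q$ be the dual of this kernel. Transposing $e$, we get an exact sequence
$$0\to\mathbf H^*\otimes M^{-1}\to V^*\otimes\mathcal O_C\to\mathbf Q\to0.\tag{5.0.1}$$

None of these objects depends on $t$. Neither do the positive constants $c_1,c_2,\dots$ below.

**5.1 Degrees of subsheaves.** Let $F$ be a vector bundle of finite rank on $C$, with an injective sheaf map to a Hermitian holomorphic Hilbert bundle $\mathbf F$.

The wedge product of a local frame of $F$ can be divided by its zeros. So $F$ is contained in a subbundle of $\mathbf F$ of the same rank, whose degree is at least $\deg F$. Curvature decreases in holomorphic subbundles, and the curvature of $\mathbf F$ is bounded. Hence
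$$\deg F\leq c(\mathbf F)\operatorname{rank}F.\tag{5.1.1}$$
If $\mathbf F$ is a trivial Hilbert bundle tensored with a line bundle $L$, we may take $c(\mathbf F)=\deg L$.

**5.2 A flag of subbundles.** Fix $t\geq4$, and put $d:=d(t)$. Let $W\subset V^*$ be the annihilator of the closed subspace $V_t$. It has dimension $d$.

Let $E_0\subset\mathbf H^*$ be the sheaf of local sections $\lambda$ such that $\lambda(e(s))=0$ for all $s\in V_t$. By (5.0.1),
$$E_0\otimes M^{-1}=\ker(W\otimes\mathcal O_C\to\mathbf Q).\tag{5.2.1}$$
So $E_0$ is a subbundle of $\mathbf H^*$ of rank at most $d$.

For $i\geq 1$, let $E_i$ be the sheaf of local sections $\lambda$ of $E_0$ whose derivatives $\lambda',\dots,\lambda^{(i)}$ also lie in $E_0$. Derivatives are taken for the flat connection, in any local coordinate. By Leibniz' rule, $E_i$ is a saturated $\mathcal O_C$-submodule of $E_0$, hence a subbundle.

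We have $E_0\supset E_1\supset\cdots$, and differentiation maps $E_{i+1}$ into $E_i$. Put $r_i:=\operatorname{rank}E_i$.

**5.3 Lemma:** *For $0\leq i\leq t$, we have $r_i\geq\binom{t-i+\gamma}{\gamma}$.*

**Proof:** Choose coordinates on $\widetilde X$ and a frame near $\tilde x$. For $y\in\widetilde C$ near $\tilde x$, consider the functionals $\lambda_\alpha(y):\sigma\mapsto\partial^\alpha\sigma(y)$ on $\mathcal H$.

If $|\alpha|\leq t$, then $\lambda_\alpha$ is a section of $E_0$, by the definition of $V_t$. The derivative of $\lambda_\alpha$ along $\widetilde C$ is a combination of the $\lambda_\beta$ with $|\beta|=|\alpha|+1$. Hence $\lambda_\alpha$ is a section of $E_i$ whenever $|\alpha|\leq t-i$. Now apply 3.4. $\square$

**5.4 Lemma:** *For all $i\geq0$:*
$$-\deg E_i\leq c_1\Big(d+\sum_{j<i}(j+1)(r_j-r_{j+1})\Big).$$

**Proof:** The image of $W\otimes\mathcal O_C$ in $\mathbf Q$ has rank at most $d$, and its degree is bounded by (5.1.1). With (5.2.1), this gives $-\deg E_0\leq c_2d$.

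On $E_j$, the map $\lambda\mapsto\lambda^{(j+1)}\bmod E_0$ is $\mathcal O_C$-linear. It takes values in $(\mathbf H^*/E_0)\otimes K_C^{j+1}$, and its kernel is $E_{j+1}$. By the definition of $E_0$, the sheaf $\mathbf H^*/E_0$ injects into $(V^*/W)\otimes M$. So we have an injection
$$E_j/E_{j+1}\hookrightarrow(V^*/W)\otimes M\otimes K_C^{j+1}.$$
By (5.1.1),
$$\deg(E_j/E_{j+1})\leq\big(\deg M+(j+1)\deg K_C\big)(r_j-r_{j+1}).$$
Summing over $j<i$ proves the lemma. $\square$

**5.5 Lemma:** *For all $k\geq1$:*
$$\sum_{i=k}^{2k-1}(-\deg E_i)\geq c_3k^2r_{2k}.$$

**Proof:** Let $\mathcal S$ be the Hilbert space of Hilbert–Schmidt operators on $\mathcal H^*$, on which $G$ acts by conjugation. For $y\in\widetilde C$, let $P_i(y)\in\mathcal S$ be the orthogonal projection onto the fibre of $E_i$. The maps $P_i$ are smooth and equivariant.

Let $z$ be a local coordinate. Since $E_i$ is holomorphic, $\partial_zP_i$ vanishes on $E_i^\perp$, and it sends a holomorphic section $\lambda$ of $E_i$ to $(1-P_i)\lambda'$. It is thus the second fundamental form of $E_i$ in the flat bundle $\mathbf H^*$. The Chern–Weil formula reads
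$$-\deg E_i=\frac1{2\pi}\int_C\|\partial_zP_i\|^2\,\sqrt{-1}\,dz\wedge d\bar z.$$

The operator $\partial_zP_i$ also vanishes on $E_{i+1}$. So it is supported on $E_i\cap E_{i+1}^\perp$. These spaces are mutually orthogonal, hence the $\partial_zP_i$ are mutually orthogonal in $\mathcal S$. For $\Phi:=\sum_{i=k}^{2k-1}P_i$, we get
$$\frac1{2\pi}\int_C\|\partial_z\Phi\|^2\,\sqrt{-1}\,dz\wedge d\bar z=\sum_{i=k}^{2k-1}(-\deg E_i).\tag{5.5.1}$$
Since $\Phi$ is self-adjoint, the left side is a fixed multiple of the Dirichlet integral $\int_C\|d\Phi\|^2$. Moreover, $\Phi$ is multiplication by $k$ on $E_{2k}$. So $\|\Phi\|^2\geq k^2r_{2k}$ at every point.

We now use non-amenability. By Brooks' theorem [Br], there is $\lambda_0>0$ such that
$$\int_{\widetilde C}|dF|^2\geq\lambda_0\int_{\widetilde C}|F|^2$$
for every function $F$ on $\widetilde C$ with $F$ and $dF$ in $L^2$. Applying this to each coordinate, the same holds for functions with values in a Hilbert space.

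The representation $\mathcal H$ consists of $L^2$ sections on $\widetilde X$, so it embeds in a multiple of the regular representation of $G$. Hence $\mathcal S\cong\mathcal H^*\otimes\mathcal H$ embeds in $\ell^2(G,\mathfrak h)$, for some Hilbert space $\mathfrak h$.

Let $F(y)\in\mathfrak h$ be the component of $\Phi(y)$ at the identity of $G$. By equivariance, the integrals of $|F|^2$ and $|dF|^2$ over $\widetilde C$ equal those of $\|\Phi\|^2$ and $\|d\Phi\|^2$ over $C$. Therefore
$$\int_C\|d\Phi\|^2\geq\lambda_0\operatorname{area}(C)\,k^2r_{2k}.$$
With (5.5.1), this proves the lemma. $\square$

**5.6 End of the proof.** Put $S_m:=d+\sum_{j<m}r_j$. Summation by parts gives
$$d+\sum_{j<m}(j+1)(r_j-r_{j+1})=S_m-mr_m.$$

Let $m=2k$. The bound of 5.4 increases with $i$, so 5.4 and 5.5 give
$$c_3k^2r_m\leq c_1k\,(S_m-mr_m).$$
With $\eta:=c_3/(2c_1)$, this says
$$(1+\eta)\,m\,r_m\leq S_m\qquad\text{for all even }m\geq2.\tag{5.6.1}$$

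Define $\delta\in(0,1)$ by $2^{1-\delta}=1+(1+\eta)^{-1}$. It does not depend on $t$. Since the $r_j$ decrease, (5.6.1) gives, for $m$ even,
$$S_{2m}\leq S_m+mr_m\leq2^{1-\delta}S_m.$$
We also have $S_2\leq3d$. So if $m\geq2$ is a power of $2$, then $S_m\leq3d\,m^{1-\delta}$. By (5.6.1) again, $r_m\leq3d\,m^{-\delta}$.

Choose such an $m$ with $t/4<m\leq t/2$. By 5.3,
$$d\geq\frac13\,m^\delta r_m\geq\frac13\Big(\frac t4\Big)^{\delta}\,\frac{(t/2)^\gamma}{\gamma!}.$$
This proves 3.6, and completes the proof of Theorem 1. $\square$

## §6. PROOF OF COROLLARY 2.

Assertion 1 is immediate from Theorem 0.1.

For 2, take a resolution $\mu:X\to Z$ that is an isomorphism over $Z_{reg}$, and such that $D:=\mu^{-1}(Z_{sing})$ is a simple normal crossing divisor. Theorem 0.2 gives a line bundle $B'$ on $X$. If $B$ is sufficiently ample on $Z$, the sheaf $\mu_*(B'^{-1})\otimes B$ has a nonzero section. So $B'$ injects into $B$ over $Z_{reg}$, and 2 follows.

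For 3, the Harder–Narasimhan filtration gives an exact sequence
$$0\to T^+\to T_X|_C\to F\to0,$$
where $T^+$ is ample, and $F$ is semistable of degree $0$ and rank $f$. Let $N_C$ be the normal bundle of $C$, and let $B$ be as in Theorem 1. Filtering sections by their order of vanishing along $C$, we get
$$h^0(X,S^j\Omega^1_X\otimes B)\leq\sum_{i\geq0}\ \sum_{k=0}^{j}h^0\big(C,\,S^iN_C^*\otimes S^k(T^+)^*\otimes S^{j-k}F^*\otimes B\big).$$

Each bundle on the right has maximal slope at most $\deg B|_C-\varepsilon(i+k)$, for a fixed $\varepsilon>0$. So only finitely many pairs $(i,k)$, independent of $j$, can contribute. For these, $h^0$ is at most a constant times the rank.

Hence $s_B(t)=O(t^f)$. By Theorem 1.1, $\gamma d(X)\leq f$. By Theorem 1.2, the inequality is strict when $\pi_1(X)$ is not amenable. $\square$
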